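\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rhp}[theorem]{RHP}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\di}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\mD}{\mu_{\mathcal D}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

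\title{Soliton Synchronization Beyond the Linear Regime:\\
Rogue Wave Profiles and Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the collision of $N$ synchronized solitons of the focusing nonlinear
Schr\"odinger equation with velocities $k\Delta$ and i.i.d.\ amplitudes. A sinc
profile and Gaussian fluctuations were known for sub-exponential amplitudes and
$\Delta\sim N^\gamma$, $\gamma>1/2$, where the interaction is negligible. We treat
every fixed $\Delta>0$ and every $\Delta\to\infty$. A finite mean gives an almost
sure limit profile, and a finite variance gives a functional Central Limit Theorem.
At fixed $\Delta$ the profile is nonlinear. It is described by a Riemann--Hilbert
problem with an effective jump matrix, which we compute for equal amplitudes. The
exponent $1/2$ is the exact threshold for centering at the sinc profile. The proofs
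rest on a bound for the effect of one soliton that is uniform in all the others. It
also gives a superposition estimate for arbitrary $N$-soliton solutions.
\end{abstract}

\section{Introduction and Main Results}

The focusing nonlinear Schr\"odinger (fNLS) equation
\begin{equation}\label{nls}
\ii\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0
\end{equation}
is a standard envelope model for deep water waves and optical pulses. When many of
its solitons meet at one point with a common phase, they form a rogue wave. Girotti,
Grava, Jenkins, Mazzuca, McLaughlin and Yattselev \cite{GGJ} analyzed such a
collision for velocities $k\Delta$ and i.i.d.\ sub-exponential amplitudes. Assuming
$\Delta=\beta N^\gamma$ with $\gamma>1/2$, they proved that the peak has a universal
sinc profile and Gaussian fluctuations. Their hypothesis makes the nonlinear
interaction smaller than the fluctuations. Here we study the same model when the
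interaction is larger than the fluctuations, or as large as the peak itself.
\begin{itemize}
\item We bound the error of linear superposition with no hypothesis on the
scattering data.
\item For every fixed $\Delta>0$ we find the limit profile and prove a functional
Central Limit Theorem, both at the collision point and in the far field.
\item For $\Delta\to\infty$ at any rate we prove the sinc law and the Central Limit
Theorem, and we show that $\gamma>1/2$ is needed only for the centering.
\end{itemize}

\subsection{Deterministic Soliton Solutions}

Reflectionless scattering data consist of distinct points
$z_k=\frac12(-v_k+\ii\mu_k)\in\C^+$ and constants $c_k\neq0$, normalized as in
\cite{GGJ} (see RHP~\ref{rhp:M}). For a finite set $S$ of indices, $\psi_S(x,t)$ is
the solution of \eqref{nls} with data $\{(z_k,c_k)\}_{k\in S}$. We write
$[N]=\{1,\dots,N\}$, $\psi_N=\psi_{[N]}$ and $\psi^{(k)}=\psi_{\{k\}}$, and similarly
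for other quantities indexed by sets. Thus $\psi^{(k)}$ is a single soliton with
amplitude $\mu_k$ and velocity $v_k$.

\begin{proposition}\label{prop:add}
For all scattering data, all $k\notin S$ and all $(x,t)\in\R^2$,
\[
|\psi_{S\cup\{k\}}(x,t)-\psi_S(x,t)|\le2\mu_k .
\]
\end{proposition}

\begin{theorem}\label{thm:sup}
Let $N\ge2$ and $\delta_k=\min_{j\ne k}|v_j-v_k|\ge0$. There is an absolute constant
$C$ such that, for all scattering data,
\begin{equation}\label{sup}
\sup_{(x,t)\in\R^2}\Big|\psi_N(x,t)-\sum_{k=1}^N\psi^{(k)}(x,t)\Big|
\le C\sum_{k=1}^N\mu_k\min\Big\{1,\frac{\mu_k}{\delta_k}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{GGJ} the left side is bounded by $C\sum_k\mu_k^2/\min_j\delta_j$, provided
that the smallest gap exceeds a constant times the largest amplitude. In \eqref{sup}
each soliton is compared only with its own gap. For example, let the $\mu_k$ be equal
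and the $v_k$ independent and uniform on $[0,N\Delta]$. The smallest gap is then of
order $\Delta/N$. However $\mathbb P(\delta_k\le u)\le2u/\Delta$, so the right side of
\eqref{sup} has mean $o(N)$ as soon as $\Delta\to\infty$.
\end{remark}

The limit profiles will be described by the following Riemann--Hilbert problem (RHP).
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and
$\vartheta(\lambda)=X\lambda+\frac14T\lambda^2$.

\begin{rhp}\label{rhp:Y}
Given $\Delta>0$, a traceless Hermitian $2\times2$ matrix $A$ and $(X,T)\in\R^2$,
find a bounded analytic matrix $Y(\lambda;X,T)$ on $\C\setminus[-1,0]$ with
$Y(\infty)=I$, whose boundary values $Y_\pm$ from $\C^\pm$ are continuous on $(-1,0)$
and satisfy
\[
Y_+=Y_-\,\ee^{-\ii\vartheta\sigma_3}\,\ee^{-2\pi A/\Delta}\,\ee^{\ii\vartheta\sigma_3}.
\]
\end{rhp}

At $(X,T)=(0,0)$ the solution is
$Y^0(\lambda)=\exp\big(\frac A{\ii\Delta}\log\frac{\lambda+1}\lambda\big)$. For the
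matrices $A$ that arise below, Lemma~\ref{lem:prop} shows that the problem is uniquely
solvable for all $(X,T)$. We put
\[
\Psi_A(X,T)=\ii\Delta\lim_{\lambda\to\infty}\lambda Y_{12}(\lambda;X,T),\qquad
\Phi(\lambda;X,T)=Y(\lambda;X,T)\,\ee^{-\ii\vartheta\sigma_3}\,Y^0(\lambda)^{-1}.
\]
Then $\Psi_A(0,0)=A_{12}$. By the same lemma, $\Phi$ is entire in $\lambda$ and
unitary for real $\lambda$, and
\begin{equation}\label{nlsA}
\ii\,\partial_T\Psi_A+\tfrac18\partial_X^2\Psi_A+\Delta^{-2}|\Psi_A|^2\Psi_A=0 .
\end{equation}
In contrast, the profile found in \cite{GGJ},
\[
\psi_0(X,T)=-\int_0^1\ee^{\ii\phi(s)}\di s,\qquad \phi(s)=2Xs-\tfrac12Ts^2,\qquad
\psi_0(X,0)=-\ee^{\ii X}\frac{\sin X}X,
\]
solves the linear part of \eqref{nlsA}. So $\Psi_A$ is never a nonzero multiple of
$\psi_0$.

\subsection{Stochastic Soliton Solutions}

We take the model of \cite{GGJ} and drop its growth and tail conditions.

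\begin{assumption}\label{ass}
The velocities are $v_k=k\Delta$ with $\Delta>0$. The amplitudes $\mu_k>0$ are
i.i.d.\ with law $\cD$ and finite mean $\mD$. The constants are
$c_k=\ii\mu_k\ee^{-2\ii z_k^2}$.
\end{assumption}

All the $\psi^{(k)}$ then peak at $(x,t)=(0,1)$ with the same phase. We magnify the
solution around any point $(x_0,1)$ at the collision time by setting
\begin{equation}\label{zoom}
\psi_N[X,T]=\psi_N\Big(x_0+\frac{2X}{N\Delta},\,1+\frac T{N^2\Delta^2}\Big),\qquad
Z_N(X,T)=\frac{\psi_N[X,T]-\E\psi_N[X,T]}{\sqrt N}.
\end{equation}
We call $x_0$ \emph{resonant} if $x_0\Delta\in2\pi\Z$. Convergence in law of $Z_N$
always refers to $C(\R^2;\C)$ with the topology of locally uniform convergence.

\begin{theorem}[\bf Limit profile at fixed spacing]\label{thm:lln}
Fix $\Delta>0$ and $x_0\in\R$. Under Assumption~\ref{ass} there is a deterministic
traceless Hermitian matrix $A=A(\cD,\Delta,x_0)$ such that, almost surely,
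\[
\tfrac1N\psi_N[X,T]\to\Psi_A(X,T)\qquad\text{locally uniformly in }(X,T)\in\R^2 .
\]
\begin{enumerate}
\item[(i)] If $x_0$ is not resonant, then $A$ is diagonal and $\Psi_A\equiv0$.
\item[(ii)] If $x_0$ is resonant, then
$\big|A_{12}+\E[\mu_1\sech(\mu_1x_0)]\big|\le C\,\E\big[\mu_1\min\{1,\mu_1/\Delta\}\big]$.
\item[(iii)] If $x_0$ is resonant and all amplitudes equal $\mu$, then with
$\kappa=2\pi\mu/\Delta$
\begin{equation}\label{explicit}
A=-\frac\Delta\pi\,\rho\tanh\rho\,
\Big(\frac{\ee^{\mu x_0}}\kappa\,\sigma_1+\coth\kappa\;\sigma_3\Big),
\qquad\text{where}\quad
\frac1{\sinh^2\rho}=\frac{\ee^{2\mu x_0}}{\kappa^2}+\frac1{\sinh^2\kappa}.
\end{equation}
\end{enumerate}
\end{theorem}

For equal amplitudes, \eqref{explicit} gives
$|\psi_N(0,1)|/(N\mu)\to2\kappa^{-2}\rho\tanh\rho$. Linear superposition would give
$1$. The true ratio is $1-\kappa^2/6+O(\kappa^4)$ for large spacing, and it behaves
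like $2\kappa^{-2}\log\kappa$ for small spacing.

\begin{theorem}[\bf Central Limit Theorem at fixed spacing]\label{thm:clt}
In the setting of Theorem~\ref{thm:lln}, suppose that $\cD$ has finite variance. There
is a centered, possibly degenerate, Brownian motion $W$ in the space of traceless
Hermitian matrices such that
\[
Z_N\xrightarrow{\ \mathrm{law}\ }Z,\qquad
Z(X,T)=\int_0^1\big[U(s;X,T)\,\mathrm dW(s)\,U(s;X,T)^*\big]_{12},
\]
where
\[
U(s;X,T)=\Phi(-s;X,T)\,V(s),\qquad
V(s)=\exp\Big(\frac A{\ii\Delta}\log\frac{1-s}s\Big).
\]
If $x_0\Delta\notin\pi\Z$, then $Z$ is a stationary, circularly symmetric complex
Gaussian field, and for some $\sigma\ge0$
\begin{equation}\label{sinccov}
\E\big[Z(X,T)\overline{Z(X',T')}\big]=-\sigma^2\,\psi_0(X-X',T-T').
\end{equation}
\end{theorem}

So at fixed spacing the sinc function no longer describes the peak, but it remains
universal as the covariance in the far field. When the spacing grows, however slowly,
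the peak has the sinc profile again.

\begin{theorem}[\bf Growing spacing]\label{thm:grow}
Under Assumption~\ref{ass}, let $\Delta=\Delta_N\to\infty$ and $x_0=0$.
\begin{enumerate}
\item[(i)] Almost surely, $\frac1N\psi_N[X,T]\to\mD\psi_0(X,T)$ locally uniformly.
\end{enumerate}
If $\cD$ has finite variance $\Var_\cD$, the following also hold.
\begin{enumerate}
\item[(ii)] $Z_N$ converges in law to
$\sqrt{\Var_\cD}\int_0^1\ee^{\ii\phi(s)}\di w(s)$, where $w$ is a standard real
Brownian motion.
\item[(iii)] Locally uniformly in $(X,T)$,
\[
\E\psi_N[X,T]=N\mD\psi_0+\frac N\Delta\big(\mD^2\psi_1+o(1)\big)+O(1),\qquad
\psi_1=\ii\int_0^1\!\!\int_0^1\frac{\ee^{\ii\phi(s)}-\ee^{\ii\phi(s')}}{s-s'}\di s\di s'.
\]
\item[(iv)] If $x\in\R$ and $\sqrt N\,|\sin(x\Delta/2)|\to\infty$, then
$N^{-1/2}\big(\psi_N(x,1)-\sum_{k=1}^N\psi^{(k)}(x,1)\big)\to0$ in $L^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
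The correction $\psi_1$ does not vanish, since $\psi_1(X,0)=-2X+O(X^2)$. Hence the
centering $N\mD\psi_0$ used in \cite{GGJ} gives the limit in (ii) \emph{if and only if}
$\Delta/\sqrt N\to\infty$. For $\Delta=\beta\sqrt N$ it shifts the limit by
$\mD^2\psi_1/\beta$. Part (iv) reduces the far-field Central Limit Theorem to one for
independent summands, as in \cite{GGJ}, with no condition on the rate of growth of
$\Delta$.
\end{remark}

\begin{remark}
For general $\cD$ we obtain $A$ and the covariance of $W$ as limits, not in closed
form. Lemma~\ref{lem:var} and the proof of Theorem~\ref{thm:clt} show that
$\E|Z(0,0)|^2\to\Var(\mu_1\sech(\mu_1x_0))$ as $\Delta\to\infty$. If this variance is
positive, then $Z\not\equiv0$ for all large fixed $\Delta$. For small $\Delta$ and
general $\cD$ we do not prove that $Z$, or $\Psi_A$ at a resonant point, is nonzero.
\end{remark}

We now relate these results to earlier work. Rogue waves made of synchronized solitons
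were studied by Sun \cite{Sun} and, for the modified KdV equation, by Slunyaev and
Pelinovsky \cite{SP}. Synchronization at several points is treated in \cite{DGNZ}.
Large-order limits governed by the Painlev\'e III hierarchy were found in
\cite{BLM,BB}.

After \cite{GGJ}, the closest work is that of Gkogkou, Mazzuca and McLaughlin
\cite{GMM}. For sub-exponential random eigenvalues, including fixed mean spacing, they
prove convergence in mean to Painlev\'e III and Painlev\'e V profiles. Their constants
$c_k$ are the extremal ones. Each of these depends on the whole spectrum, in such a way
that $|\psi_N|=\sum\mu_k$ at the collision and the RHP is explicitly solvable there.
Under Assumption~\ref{ass} the solitons are prepared independently and no such solution
is available. Even the height of the peak has to be determined, and by
\eqref{explicit} it differs from the extremal one. At $T=0$, RHP~\ref{rhp:Y} has the
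Painlev\'e V structure that appears in \cite{GMM}, although we do not use this.
Girotti, Grava, McLaughlin and Najnudel \cite{GGMN} prove a Central Limit Theorem for
i.i.d.\ eigenvalues in a compact set with $c_k$ of order $1/N$. In that mean-field
regime the limit is found by averaging the jump matrix, and the error is a small norm
problem. We know of no earlier Central Limit Theorem for the present model with
$\gamma\le1/2$.

The factorization behind Proposition~\ref{prop:add} is classical in the theory of
Darboux transformations and Blaschke--Potapov products \cite{Pot,TU}. Our use of it is
that it gives estimates which need no small parameter and which respect the
independence of the pairs $(z_k,c_k)$. The small norm step in
Section~\ref{sec:sup} adapts the one in \cite{GGJ}. Normalizing at one space-time point,
as in Section~\ref{sec:prop}, is the idea of the robust inverse scattering transform of
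Bilman and Miller \cite{BM}. Deriving a Central Limit Theorem from the limiting effect
of one added point follows Kesten and Lee \cite{KL} and Penrose \cite{Pen}. The main
difficulty here is that the influence of soliton $j$ on soliton $k$ decays only like
$1/|j-k|$, which is not summable. Lemma~\ref{lem:local} overcomes it.

\section{Deterministic $N$-Soliton Solutions}

Throughout, $\|\cdot\|$ is the operator norm, and $C$ is a constant that does not
depend on $N$ and may change from line to line. We write $S\cup k$ and $S\setminus k$
without braces.

\subsection{Riemann--Hilbert Approach}

Fix $(x,t)$ and put $\gamma_k=c_k\ee^{2\ii(xz_k+tz_k^2)}$.

\begin{rhp}\label{rhp:M}
Find a rational matrix $M_S(z)$ with $M_S(\infty)=I$ and with poles only at
$z_k,\bar z_k$, $k\in S$, such that
\begin{equation}\label{res}
M_S(z)\begin{bmatrix}1&0\\-\frac{\gamma_k}{z-z_k}&1\end{bmatrix}
\text{ is analytic at }z_k,\qquad
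M_S(z)\begin{bmatrix}1&\frac{\bar\gamma_k}{z-\bar z_k}\\0&1\end{bmatrix}
\text{ is analytic at }\bar z_k .
\end{equation}
\end{rhp}

These are the usual residue conditions. The following facts are standard; see
\cite[Appendix B]{BJM} or \cite{GGJ}. The problem has a unique solution, which
satisfies $\det M_S=1$ and $M_S(z)=\sigma_2\overline{M_S(\bar z)}\sigma_2$. Hence $M_S$
is unitary on $\R$ and $\|M_S(\bar z)\|=\|M_S(z)\|$. The solution $\psi_S$ is read off
from
\[
M_S(z)=I+\frac{Q_S}{2\ii z}+O(z^{-2}),\qquad
Q_S=\begin{bmatrix}-m_S&\psi_S\\\bar\psi_S&m_S\end{bmatrix},\qquad
m_S=\int_x^\infty|\psi_S|^2 .
\]
For one soliton,
\begin{equation}\label{one}
M^{(k)}=I+\frac1{z-z_k}\begin{bmatrix}\alpha&0\\\beta&0\end{bmatrix}
+\frac1{z-\bar z_k}\begin{bmatrix}0&-\bar\beta\\0&\bar\alpha\end{bmatrix},\qquad
\alpha=\frac{\ii\mu_k|\gamma_k|^2}{\mu_k^2+|\gamma_k|^2},\quad
\beta=\frac{\mu_k^2\gamma_k}{\mu_k^2+|\gamma_k|^2}.
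\end{equation}
We will often use the following \emph{cancellation principle}, which is immediate from
\eqref{res}. If $M$ and $\widetilde M$ have determinant $1$ and satisfy \eqref{res}
with the same $\gamma_k$, then $M\widetilde M^{-1}$ is analytic at $z_k$ and
$\bar z_k$.

\subsection{Darboux Factors and Proof of Proposition~\ref{prop:add}}

Define
\[
b_k(z)=\frac{z-z_k}{z-\bar z_k}=1-\frac{\ii\mu_k}{z-\bar z_k},\qquad
B_S=\prod_{k\in S}b_k,\qquad P_S=B_SM_S,\qquad H_S(z)=P_S(z)^*P_S(z).
\]

\begin{lemma}\label{lem:factor}
For $k\notin S$ we have $P_{S\cup k}=p_{k|S}(b_k)\,P_S$, where $p=p_{k|S}$ is a matrix
polynomial of degree at most $2$. It is unitary on the unit circle, $p(1)=I$ and
$\det p(b)=b^2$. On the closed unit disk, $\|p\|\le1$ and $\|p'\|\le2$. Moreover
\begin{equation}\label{DQ}
Q_{S\cup k}-Q_S=2\mu_k\big(p'(1)-I\big),\qquad\|Q_{S\cup k}-Q_S\|\le2\mu_k .
\end{equation}
\end{lemma}

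\begin{proof}
By the cancellation principle, the only poles of $\chi=M_{S\cup k}M_S^{-1}$ are at
$z_k$ and $\bar z_k$, and they are simple. So
$\chi=\chi_{-1}b^{-1}+\chi_0+\chi_1b$ in the variable $b=b_k(z)$. This matrix has
determinant $1$, is unitary for $|b|=1$, and equals $I$ at $b=1$. Put $p=b\chi$. The
bounds on $p$ and $p'$ follow from the maximum principle and Bernstein's inequality,
applied to $u^*pv$ for unit vectors $u,v$. Since $b-1=-\ii\mu_k/z+O(z^{-2})$, we get
$Q_{S\cup k}-Q_S=2\mu_k\,\partial_b\chi|_{b=1}$, which is the identity in \eqref{DQ}.
On the unit circle, $u^*\chi v$ is a trigonometric polynomial of degree at most $1$
bounded by $1$. Bernstein's inequality gives $\|\partial_b\chi|_{b=1}\|\le1$.
\end{proof}

Proposition~\ref{prop:add} is the $(1,2)$ entry of \eqref{DQ}.

The lemma also shows that $P_S$ is analytic with $\|P_S\|\le1$ for $\im z\ge0$, that it
is unitary on $\R$, and that
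\begin{equation}\label{DP}
\|P_{S\cup k}(z)-P_S(z)\|\le\frac{2\mu_k}{|z-\bar z_k|},\qquad
\Big\|\frac{\mathrm d}{\mathrm dz}\,p_{k|S}(b_k(z))\Big\|\le\frac{2\mu_k}{|z-\bar z_k|^2},
\qquad\im z\ge0 .
\end{equation}
The singular values of $p(b)$ are at most $1$ and their product is $|b|^2$, so both are
at least $|b|^2$. Therefore, as Hermitian matrices,
\begin{equation}\label{DH}
0\le H_S(z)-H_{S\cup k}(z)\le(1-|b_k(z)|^4)\,I\le\frac{4\mu_k\im z}{|z-\bar z_k|^2}\,I .
\end{equation}
The next lemma will be used when $\Delta$ is large.

\begin{lemma}\label{lem:compare}
For every $S$ and every $k\notin S$,
\begin{gather}
\int_\R\|P_S(\xi)-I\|^2\di\xi\le4\pi\sum_{j\in S}\mu_j,\label{sumrule}\\
\|Q_{S\cup k}-Q_S-Q^{(k)}\|\le16\,\mu_k\max_{|b_k(z)|=1/2}\|P_S(z)-I\|.\label{compare}
\end{gather}
\end{lemma}

\begin{proof}
On $\R$, the squared Hilbert--Schmidt norm of $P_S-I$ is $2\re f$, where
$f=\tr(I-P_S)$. The function $f$ is analytic for $\im z\ge0$ and equals
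$2\ii z^{-1}\sum\mu_j+O(z^{-2})$ at infinity. Closing the contour with a large
semicircle gives \eqref{sumrule}.

Next, $G=M_{S\cup k}M_S^{-1}(M^{(k)})^{-1}$ has the form $\sum_{|n|\le2}G_nb_k^n$.
Expanding at infinity gives $Q_{S\cup k}-Q_S-Q^{(k)}=2\mu_k\sum nG_n$, and the
$\sigma_2$ symmetry gives $\|G_n\|=\|G_{-n}\|$. Write
\[
G=P_{S\cup k}(P^{(k)})^{-1}+p_{k|S}(b_k)\,(I-P_S)\,(P^{(k)})^{-1}.
\]
The first term is analytic in $\C^+$ by the cancellation principle. So $G_{-1}$ and
$G_{-2}$ are Laurent coefficients of the second term at $b_k=0$. On $|b_k|=1/2$ we have
$\|(P^{(k)})^{-1}\|\le4$. Cauchy's estimate bounds $\|G_{-n}\|$ by $4\cdot2^{-n}$ times
the maximum in \eqref{compare}, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}\label{sec:sup}

Let $\varepsilon\le1/8$ be an absolute constant, fixed below, and let
$S=\{k:\mu_k\le\varepsilon\delta_k\}$. By Proposition~\ref{prop:add}, deleting the
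solitons outside $S$ changes $\psi_N-\sum\psi^{(k)}$ by at most
\[
3\sum_{k\notin S}\mu_k\le\frac3\varepsilon\sum_{k\notin S}\mu_k\min\{1,\mu_k/\delta_k\}.
\]
It remains to treat $\psi_S$. For $k\in S$, let $\Gamma_k$ be the counterclockwise
circle with center $-v_k/2$ and radius $\delta_k/8$, and let $\Gamma=\bigcup\Gamma_k$.
The closed disks are disjoint. Put $E=M^{(k)}-I$ on $\Gamma_k$. By \eqref{one},
$\|E\|\le C\mu_k/\delta_k$ there, so
\[
\|E\|_{L^\infty(\Gamma)}\le C\varepsilon,\qquad
\|E\|^2_{L^2(\Gamma)}\le C\sum_{k\in S}\mu_k^2/\delta_k .
\]
Let $R=M_S(M^{(k)})^{-1}$ inside $\Gamma_k$, and $R=M_S$ outside all the circles. This
matrix is analytic off $\Gamma$. Its inner and outer boundary values satisfy
$R_+-R_-=-R_+E$. Hence
\begin{equation}\label{cauchy}
R(z)=I-\frac1{2\pi\ii}\int_\Gamma\frac{R_+E}{\xi-z}\di\xi,\qquad
Q_S-\sum_{k\in S}Q^{(k)}=\frac1\pi\int_\Gamma(R_+-I)E\di\xi .
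\end{equation}

David's theorem \cite{David} says the following. If a curve has length at most $Kr$ in
every disk of radius $r$, then the Cauchy singular integral is bounded on $L^2$ of the
curve, with a norm controlled by $K$ alone. We apply it to the curve that follows $\R$
and goes once around each $\Gamma_k$. Here $K$ is absolute. Indeed, consider the circles
that meet a disk of radius $r$. Those of radius at most $r$ have disjoint diameters
inside an interval of length $6r$. There are at most two others, and each has length at
most $2\pi r$ in the disk. So \eqref{cauchy} gives
\[
\|R_+-I\|_{L^2}\le C\|E\|_{L^2}+C\varepsilon\|R_+-I\|_{L^2}
\]
with an absolute $C$. Choose $\varepsilon$ with $C\varepsilon\le1/2$. The second
formula in \eqref{cauchy} and the Cauchy--Schwarz inequality now give
$\|Q_S-\sum_{k\in S}Q^{(k)}\|\le C\sum_{k\in S}\mu_k^2/\delta_k$. \qed

\subsection{From One Point to the Whole Profile}\label{sec:prop}

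Let $v_k$ and $c_k$ be as in Assumption~\ref{ass}, with deterministic amplitudes, and
let $(x,t)$ be related to $(X,T)$ as in \eqref{zoom}. For $S\subset[N]$ define
\[
Y_S(\lambda;X,T)=M_S\big(\tfrac12N\Delta\lambda\big),\qquad
\Phi_S(\lambda;X,T)=Y_S(\lambda;X,T)\,\ee^{-\ii\vartheta\sigma_3}\,Y_S(\lambda;0,0)^{-1}.
\]
Then $\psi_S[X,T]=\ii N\Delta\lim_{\lambda\to\infty}\lambda(Y_S)_{12}$, and
\begin{equation}\label{gamma}
\gamma_k=\ii\mu_k\,\ee^{-\mu_kx_0-\ii k\Delta x_0}\,\ee^{2\ii\vartheta(2z_k/(N\Delta))}.
\end{equation}
So $M_S\ee^{-\ii\vartheta\sigma_3}$ satisfies the conditions \eqref{res} of the point
$(x_0,1)$. By the cancellation principle, $\Phi_S$ is entire. Then
$(\partial\Phi_S)\Phi_S^{-1}$ is entire for $\partial=\partial_X$ or $\partial_T$, while
$(\partial Y_S)Y_S^{-1}=O(1/\lambda)$. It follows that
\begin{equation}\label{lax}
\partial Y_S=\big[\ii(\partial\vartheta)\,Y_S\sigma_3Y_S^{-1}\big]_{<0}\,Y_S ,
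\end{equation}
where $[\,\cdot\,]_{<0}$ keeps the negative powers in the Laurent series at infinity.
Since $\det Y_S=1$, \emph{every partial derivative of $\psi_S[X,T]/(N\Delta)$ is a
universal polynomial in the entries of finitely many Laurent coefficients of $Y_S$.}

Replacing $(\mu_k,\Delta,x_0)$ by $(a\mu_k,a\Delta,x_0/a)$ leaves $Y_S$ unchanged and
multiplies $\psi_S[X,T]$ by $a$. Whenever $\Delta$ is fixed we may therefore take
$\Delta=2$, so that $z_k=-k+\ii\mu_k/2$ and $z=N\lambda$. Let
$\Omega=\overline\C\setminus[-1,0]$.

\begin{lemma}\label{lem:prop}
Let $\Delta=2$ and suppose that $\frac1N\sum_{k\le N}\mu_k\to\mD$. Let $S_N$ be $[N]$
with at most one element removed.
\begin{enumerate}
\item[(a)] $B_{S_N}(N\lambda)\to B(\lambda):=\exp\big(-\ii\mD\log\frac{\lambda+1}\lambda\big)$
locally uniformly on $\Omega$. Every sequence $Y_{S_N}(\cdot\,;X_N,T_N)$ is normal on
$\Omega$, and its limit points are bounded by $\ee^{\pi\mD}$.
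\item[(b)] Suppose that $Y_{[N]}(\cdot\,;0,0)\to Y^0$ on $\C^+$ for some traceless
Hermitian $A$. Then RHP~\ref{rhp:Y} has a unique solution. We have $Y_{S_N}\to Y$ on
$\Omega$, $\Phi_{S_N}\to\Phi$ on $\C$, and $\psi_{S_N}[X,T]/N\to\Psi_A$, locally
uniformly in all variables. The matrix $\Phi$ is unitary on $\R$, and \eqref{nlsA}
holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis implies that $\max_{k\le N}\mu_k=o(N)$. It also implies that the
measure with mass $\mu_k/N$ at each $k/N$ converges weakly to $\mD\,\mathrm ds$ on
$[0,1]$. Taking logarithms gives the limit of $B_{S_N}$. For $\im z\ge0$ we have
$\|M_S(\bar z)\|=\|M_S(z)\|\le|B_S(z)|^{-1}$, and $|B|\ge\ee^{-\pi\mD}$. Montel's
theorem gives the rest.

(b) By \eqref{DP}, also $Y_{S_N}(\cdot\,;0,0)\to Y^0$ on $\C^+$, and hence on $\Omega$.
Let $(X_N,T_N)\to(X,T)$, and pass to a subsequence along which
$Y_{S_N}(\cdot\,;X_N,T_N)$ has a limit $Y$. The entire functions $\Phi_{S_N}$ then
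converge uniformly on every circle $|\lambda|=r>1$. So they converge on $\C$ to an
entire function $\Phi$, unitary on $\R$, and $Y=\Phi Y^0\ee^{\ii\vartheta\sigma_3}$.
Thus $Y$ solves RHP~\ref{rhp:Y} and has determinant $1$. If $\widetilde Y$ is another
solution, then $\widetilde YY^{-1}$ is bounded and has no jump, so it equals $I$. The
limit is therefore independent of the subsequence, which gives the locally uniform
convergence. By \eqref{lax}, all derivatives of $\psi_{S_N}[X,T]/N$ converge too, and
\eqref{nlsA} is \eqref{nls} in the new variables.
\end{proof}

\section{Stochastic $N$-Soliton Solutions}

Extend the amplitudes to an i.i.d.\ sequence $(\mu_k)_{k\in\Z}$. Let $\tau$ be the
shift, so that $\mu_j\circ\tau=\mu_{j+1}$, and let $\E_k$ be the conditional expectation
given $(\mu_j)_{j\le k}$. By \eqref{gamma} and uniqueness in RHP~\ref{rhp:M}, at the
point $(x_0,1)$ we have
\begin{equation}\label{shift}
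P_{S+k}\big(z-\tfrac12k\Delta\big)=D^k\,\big(P_S(z)\circ\tau^k\big)\,D^{-k},\qquad
Q_{S+k}=D^k(Q_S\circ\tau^k)D^{-k},
\end{equation}
where $D=\ee^{\ii x_0\Delta\sigma_3/2}$.

For a quantity $F_S$ built from the solitons in $S$, write
$\nabla_kF_S=F_S-F_{S\setminus k}$. Since $F_{S\setminus k}$ does not depend on $\mu_k$,
\begin{equation}\label{ES}
F_S-\E F_S=\sum_k(\E_k-\E_{k-1})\nabla_kF_S,\qquad
\Var F_S:=\E|F_S-\E F_S|^2\le\sum_k\E|\nabla_kF_S|^2 .
\end{equation}
The second formula is the Efron--Stein inequality. It holds because the operators
$\E_k-\E_{k-1}$ are mutually orthogonal projections. Both formulas also apply to sets
of the form $S=\{k\in[N]:\mu_k\le L\}$.

\subsection{Probability Estimates}

\begin{lemma}\label{lem:var}
Suppose that $\E\mu_1^2<\infty$. There is a function $\varpi$, depending only on $\cD$,
with $\varpi(\Delta)\to0$ as $\Delta\to\infty$, such that for all $N,\Delta,x,t$
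\[
\Var\Big(\psi_N(x,t)-\sum_{k=1}^N\psi^{(k)}(x,t)\Big)\le N\varpi(\Delta).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_k=\max_{|b_k|=1/2}\|P_{[N]\setminus k}-I\|\le2$, and let
$I_k=\re z_k+[\Delta/8,\Delta/4]$. We claim that
\begin{equation}\label{eps}
\epsilon_k\le\frac8\Delta\int_{I_k}\|P_N-I\|\di\xi
+\frac C\Delta\sum_{j=1}^N\frac{\mu_j}{1+(j-k)^2}.
\end{equation}
If $\mu_k>\Delta/6$, the term $j=k$ is enough. Otherwise the circle $|b_k|=1/2$ and the
interval $I_k$ both lie in the half-disk $\{|z-\re z_k|\le\Delta/4,\ \im z\ge0\}$. On
this half-disk, \eqref{DP} gives
$\|P_{[N]\setminus k}'\|\le32\Delta^{-2}\sum_{j\ne k}\mu_j(j-k)^{-2}$. On $I_k$ it gives
$\|\nabla_kP_N\|\le16\mu_k/\Delta$. Comparing a point of the circle with a point of
$I_k$, and averaging over $I_k$, proves \eqref{eps}.

The intervals $I_k$ are disjoint. Sum \eqref{eps} over $k$ and use the Cauchy--Schwarz
inequality and \eqref{sumrule}. Since also $\epsilon_k\le2$, we get
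$\sum_k\E\epsilon_k\le CN\sqrt{\mD/\Delta}$. By \eqref{ES} and \eqref{compare}, for every
$L>0$ the variance is at most
\[
C\sum_k\E[\mu_k^2\epsilon_k^2]\le
CN\Big(L^2\sqrt{\mD/\Delta}+\E[\mu_1^2\one_{\mu_1>L}]\Big).
\]
Take $L=\Delta^{1/8}$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $\E\mu_1^2<\infty$ and $\inf_N\Delta_N>0$, then $(Z_N)$ is tight in $C(\R^2;\C)$.
\end{lemma}

\begin{proof}
Let $S=\{k\in[N]:\mu_k\le\sqrt N\}$. By Proposition~\ref{prop:add},
\[
\E\sup_{x,t}|\psi_N-\psi_S|\le2N\,\E[\mu_1\one_{\mu_1>\sqrt N}]=o(\sqrt N),
\]
so we may replace $\psi_N$ by $\psi_S$ in the definition of $Z_N$. For $k\in S$ put
$\eta_k=\mu_k/(N\Delta)$, and let $\eta=\sum_{k\in S}\eta_k$. For large $N$ and
$|\lambda|=2$ we have $|b_k^{\pm1}-1|\le4\eta_k\le1$. Lemma~\ref{lem:factor} and the
$\sigma_2$ symmetry then give, on this circle,
\[
\|Y_S\|,\ \|Y_{S\setminus k}\|\le\ee^{C\eta},\qquad\|\nabla_kY_S\|\le C\eta_k\ee^{C\eta}.
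\]
Each Laurent coefficient obeys the same bounds up to a constant. By the statement after
\eqref{lax}, every derivative $\partial^\alpha$ in $(X,T)$ satisfies
$|\nabla_k\partial^\alpha\psi_S|\le C_\alpha\mu_k\ee^{C_\alpha\eta}$. By independence and
$\eta_j\le1$,
\[
\E[\mu_k^2\ee^{2C_\alpha\eta}]\le C\,\E\mu_1^2\,(1+C\mD/N)^N\le C .
\]
Now \eqref{ES} shows that $\E|\partial^\alpha Z_N(X,T)|^2$ is bounded uniformly in
$N,X,T$. On a disk in $\R^2$, the Sobolev space $H^2$ embeds compactly in the continuous
functions. Tightness follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lln}}

Take $\Delta=2$ and evaluate all matrices at $(x_0,1)$. By the strong law, the standing
hypothesis of Lemma~\ref{lem:prop} holds almost surely. So for the convergence it is
enough to find $A$ with $Y_{[N]}(\cdot\,;0,0)\to Y^0$ almost surely.

\medskip\noindent\emph{Step 1: the infinite system.}
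By \eqref{DH}, $H_S(z)$ decreases to a limit $H(z)$ as $S\uparrow\Z$, and
$\E H_S\to h:=\E H$ locally uniformly in $\C^+$. For each vector $u$, the function
$u^*hu=\lim\E\|P_Su\|^2$ is bounded, continuous and subharmonic. From \eqref{shift} and
Cauchy's estimate $\|P_S'(z)\|\le1/\im z$ we get
\begin{equation}\label{h}
h(z-1)=Dh(z)D^{-1},\qquad\|h(z+\xi)-h(z)\|\le2|\xi|/\im z\quad(\xi\in\R).
\end{equation}
If $u$ is an eigenvector of $D$, then $u^*hu$ has period $1$. Its mean over a period is
a bounded convex function of $y=\im z$, so it converges as $y\to\infty$. By \eqref{h},
$u^*hu$ has the same limit, uniformly in $\re z$.

If $x_0$ is resonant, then $D=\pm I$ and this applies to every $u$. If not, it applies
to the diagonal entries of $h$, and \eqref{h} gives $|\ee^{2\ii x_0}-1||h_{12}|\le2/y$.
In both cases there is a matrix $H_\infty\ge0$ that commutes with $D$ and satisfies
\begin{equation}\label{Hinf}
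\sup_{\xi\in\R}\|h(\xi+\ii y)-H_\infty\|\to0\qquad(y\to\infty).
\end{equation}

\noindent\emph{Step 2: concentration.}
Fix $\lambda\in\C^+$ and $L>0$, and let $S=\{k\in[N]:\mu_k\le L\}$. By \eqref{DP},
changing one amplitude changes $P_S(N\lambda)$ by at most $4L/(N\im\lambda)$.
Theorem~\ref{thm:mcd} and the Borel--Cantelli lemma give
$P_S(N\lambda)-\E P_S(N\lambda)\to0$ almost surely. By \eqref{DP} and the strong law,
\[
\limsup_N\|P_N(N\lambda)-\E P_N(N\lambda)\|\le\frac4{\im\lambda}\,\E[\mu_1\one_{\mu_1>L}]
\]
almost surely. Let $L\to\infty$. Using a countable dense set of $\lambda$ and Vitali's
theorem, we conclude that almost surely $P_N(N\lambda)-\E P_N(N\lambda)\to0$ locally
uniformly in $\C^+$.

\medskip\noindent\emph{Step 3: the limit.}
Let $P$ be a limit point of the normal family $\E P_N(N\lambda)$. By Step 2, $Y=P/B$ is
almost surely the limit of $Y_{[N]}(\cdot\,;0,0)$ along the same subsequence. By
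Lemma~\ref{lem:prop}(a), $Y$ extends to a bounded analytic function on $\Omega$. It has
determinant $1$, equals $I$ at infinity, and is unitary on $\R\setminus[-1,0]$.

Let $\lambda=-s+\ii y$ with $0<s<1$. For large $N$, \eqref{DH} gives
\[
\|\E H_N(N\lambda)-h(N\lambda)\|\le\sum_{j\notin[N]}\frac{4\mD Ny}{(j-Ns)^2}
\le\frac{Cy}{s(1-s)}.
\]
Let $N\to\infty$ along the subsequence and use \eqref{Hinf}. This shows that
$\|P(\lambda)^*P(\lambda)-H_\infty\|$ obeys the same bound. Since
$|B_+(-s)|=\ee^{-\pi\mD}$, we obtain
\[
Y(\lambda)^*Y(\lambda)\to J:=\ee^{2\pi\mD}H_\infty\qquad(y\downarrow0).
\]
In particular $\det J=1$ and $J>0$. Define $A=-\frac1\pi\log J$. This matrix is
traceless and Hermitian, commutes with $D$, and does not depend on the subsequence.

For this $A$ we have $Y^0_+(-s)=V(s)J^{1/2}$, and $V(s)$ is unitary. So $Y(Y^0)^{-1}$ is
bounded and analytic in $\C^+$, with unitary boundary values almost everywhere. Its norm
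is thus at most $1$, and its determinant is $1$, so it is unitary throughout $\C^+$. An
analytic unitary matrix is constant, and here the constant is $I$. Every limit point
therefore gives $Y=Y^0$, which proves the convergence.

\medskip\noindent\emph{Step 4: properties of $A$.}
If $x_0$ is not resonant, $A$ is diagonal because it commutes with $D$. Then $Y=Y^0$ for
all $(X,T)$, which proves (i). If $x_0$ is resonant, then
$\psi^{(k)}(x_0,1)=-\mu_k\sech(\mu_kx_0)$, and (ii) follows from Theorem~\ref{thm:sup}
and the strong law.

For (iii), note that $\kappa=\pi\mu$ and $\gamma_k=\ii\mu\ee^{-\mu x_0}$ for every $k$.
The map $\omega=\tan\pi z$ sends $\C^+$ into $\C^+$, sends $\ii\infty$ to $\ii$, and sends
all the $z_k$ to $\omega_0=\ii\tanh(\kappa/2)$. Let $M^\circ(\omega)$ be the one-soliton
matrix \eqref{one} with pole $\omega_0$ and constant
\[
\gamma_k\,\omega'(z_k)=2g\omega_0,\qquad g=\kappa\ee^{-\mu x_0}/\sinh\kappa .
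\]
Then $M^\circ(\tan\pi z)$ satisfies \eqref{res} for all $k\in\Z$. Put
\[
b^\circ=\frac{\omega-\omega_0}{\omega+\omega_0}
=\frac{\sin\pi(z-\ii\mu/2)}{\sin\pi(z+\ii\mu/2)},\qquad P^\circ=b^\circ M^\circ .
\]
For finite $S$, the matrix $P^\circ P_S^{-1}$ is analytic and bounded in $\C^+$ and
unitary on $\R$, so it is a contraction. Its determinant is $(b^\circ/B_S)^2$. By the
product formula for the sine, the modulus of this determinant tends to $1$ as
$S\uparrow\Z$. Hence $H=(P^\circ)^*P^\circ$. Since $|b^\circ|\to\ee^{-\kappa}$ as
$\im z\to\infty$, we get $J=M^\circ(\ii)^*M^\circ(\ii)$. By \eqref{one},
\[
M^\circ(\ii)=\frac1{1+g^2}
\begin{bmatrix}1+g^2\ee^\kappa&g(1-\ee^{-\kappa})\\g(\ee^\kappa-1)&1+g^2\ee^{-\kappa}\end{bmatrix},
\qquad
J=\frac1{1+g^2}
\begin{bmatrix}1+g^2\ee^{2\kappa}&2g\sinh\kappa\\2g\sinh\kappa&1+g^2\ee^{-2\kappa}\end{bmatrix}.
\]
With $\sinh^2\rho=g^2\sinh^2\kappa/(1+g^2)$, this reads
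\[
J=\cosh2\rho\;I+2\sinh^2\rho\,\Big(\frac{\sigma_1}{g\sinh\kappa}+\coth\kappa\;\sigma_3\Big).
\]
Finally $\log J=\frac{2\rho}{\sinh2\rho}(J-\cosh2\rho\;I)$, which gives
\eqref{explicit}. \qed

\subsection{Proof of the Central Limit Theorem~\ref{thm:clt}}

We keep $\Delta=2$ and assume $\E\mu_1^2<\infty$. By \eqref{ES}, we need the asymptotics
of $\nabla_kQ_N$. The next lemma shows that the distant solitons act on it only through
the deterministic rotation $V(s)$.

\begin{lemma}\label{lem:local}
There is a traceless Hermitian random matrix $\Xi$, which is a function of
$(\mu_j)_{j\in\Z}$ with $\|\Xi\|\le2\mu_0$, such that the following holds. If
$k_N/N\to s\in(0,1)$ and $S_N=[N]-k_N$, then at the point $(x_0,1)$
\[
\nabla_0Q_{S_N}\to V(s)\,\Xi\,V(s)^*\qquad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: convergence up to a unitary factor.}
Put $\widehat P_S(z)=P_S(0)^{-1}P_S(z)$. Suppose that $S\subset S'$ differ only in indices
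with $|j|>r$. Then $P_{S'}=RP_S$, where $R$ is a product of factors from
Lemma~\ref{lem:factor} with these indices. The matrices $R(0)$ and $P_S(0)$ are unitary.
So for $|z|\le r/2$ and $\im z\ge0$, \eqref{DP} gives
\[
\|\widehat P_{S'}(z)-\widehat P_S(z)\|\le\|R(z)-R(0)\|\le8|z|\sum_{|j|>r}\frac{\mu_j}{j^2}.
\]
The series converges almost surely. Hence, as $S\uparrow\Z$, $\widehat P_S$ converges
almost surely to a limit $\widehat P$ on $\{\im z\ge0\}$, and
$\widehat P_{S\setminus0}$ converges as well.

Consider the polynomial $q_S=P_S(0)^{-1}\,p_{0|S\setminus0}\,P_{S\setminus0}(0)$, of degree
at most $2$. For real $\xi$ we have
$q_S(b_0(\xi))=\widehat P_S(\xi)\widehat P_{S\setminus0}(\xi)^*$, so the coefficients of
$q_S$ converge. By \eqref{DQ}, the following limit exists almost surely:
\begin{equation}\label{Xihat}
P_S(0)^{-1}(\nabla_0Q_S)P_S(0)=2\mu_0\big(q_S'(1)q_S(1)^*-I\big)\longrightarrow\widehat\Xi
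\qquad(S\uparrow\Z).
\end{equation}
It remains to find the limit of the unitary matrix $P_{S_N}(0)$.

\medskip\noindent\emph{Step 2: the mean is nearly constant across scales.}
Let $F_N=\E P_{S_N}$. This function is bounded and analytic in $\C^+$ and continuous up
to $\R$. Let $r=\min\{k_N-1,N-k_N\}$, which is of order $N$. By \eqref{shift},
$D^nF_N(\xi+n)D^{-n}=\E P_{S_N+n}(\xi)$ for $n\in\Z$. If $|n|\le r/2$, the sets $S_N$ and
$S_N+n$ differ in $2|n|$ indices, all with $|j|>r/2$. By \eqref{DP}, for large $N$,
\begin{equation}\label{almostper}
\|F_N(\xi+n)-D^{-n}F_N(\xi)D^n\|\le C\min\{1,|n|/r\}\le C\sqrt{|n|/r},\qquad0\le\xi<1 .
\end{equation}
This holds for $|n|>r/2$ too, because $\|F_N\|\le1$.

Define $\widetilde F_N(\xi+n)=D^{-n}F_N(\xi)D^n$ for $0\le\xi<1$ and $n\in\Z$. Under a unit
shift, each entry of $\widetilde F_N$ is multiplied by $1$ or by $\ee^{\pm2\ii x_0}$. Let
$\overline F_N$ be the constant matrix whose entry is the mean over $[0,1]$ when the
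multiplier equals $1$, and is $0$ otherwise. Then $\widetilde F_N-\overline F_N$ has a
primitive on $\R$ that is bounded by a constant depending only on $x_0$.

Now write $F_N(\ii y)$ as the Poisson integral of $F_N$. The contribution of
$\widetilde F_N-\overline F_N$ is $O(1/y)$, after one integration by parts. The
contribution of $F_N-\widetilde F_N$ is bounded using \eqref{almostper}. This gives
\begin{equation}\label{scales}
\|F_N(\ii y)-\overline F_N\|\le C\big(y^{-1}+\sqrt{y/r}\big),\qquad y\ge1 .
\end{equation}

We identify $\overline F_N$ by taking $y=\varepsilon N$. By \eqref{shift}, the proof of
Theorem~\ref{thm:lln}, and the fact that $Y^0$ commutes with $D$, we have
$F_N(\ii\varepsilon N)\to(BY^0)(-s+\ii\varepsilon)$. Letting $\varepsilon\downarrow0$
in \eqref{scales} yields
\[
\overline F_N\to B_+(-s)V(s)J^{1/2}=V_1H_\infty^{1/2},\qquad
V_1:=\Big(\frac{1-s}s\Big)^{-\ii\mD}V(s).
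\]
Next keep $y\ge1$ fixed. By \eqref{ES} and \eqref{DP},
\[
\E\|P_{S_N}(\ii y)-F_N(\ii y)\|^2\le\sum_{j\in\Z}\frac{C\,\E\mu_1^2}{j^2+y^2}\le\frac Cy .
\]
Together with \eqref{scales}, this gives
\begin{equation}\label{meso}
\limsup_N\E\|P_{S_N}(\ii y)-V_1H_\infty^{1/2}\|\le Cy^{-1/2}.
\end{equation}

\noindent\emph{Step 3: the unitary factor.}
Let $K_N=P_{S_N}(0)^{-1}V_1$, which is unitary. Multiply the matrix in \eqref{meso} by
$P_{S_N}(0)^{-1}$ on the left and by $H_\infty^{-1/2}$ on the right. By Step 1,
\[
\limsup_N\E\|\widehat P(\ii y)H_\infty^{-1/2}-K_N\|\le Cy^{-1/2}.
\]
So $\widehat P(\ii y)H_\infty^{-1/2}$ is Cauchy in $L^1$ as $y\to\infty$. Its limit $K$
depends neither on $s$ nor on $(k_N)$, and $K_N\to K$ in $L^1$. In particular $K$ is
unitary. By \eqref{Xihat}, $\nabla_0Q_{S_N}\to V_1K^*\widehat\Xi KV_1^*$ in probability.
Set $\Xi=K^*\widehat\Xi K$. The scalar factor in $V_1$ cancels, and the convergence holds
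in $L^2$ because $\|\nabla_0Q_{S_N}\|\le2\mu_0$.
\end{proof}

We now move from $(0,0)$ to a general point $(X,T)$. Let $k=k_N$ with
$k/N\to s\in(0,1)$, and let $\chi^{X,T}$ be $M_NM_{[N]\setminus k}^{-1}$ at that point. By
the definition of $\Phi_S$,
\[
\chi^{X,T}(z)=\Phi_{[N]}(z/N)\,\chi^{0,0}(z)\,\Phi_{[N]\setminus k}(z/N)^{-1}.
\]
The matrix $\nabla_kQ_N[X,T]$ is $2\ii$ times the sum of the residues of $\chi^{X,T}$ at
its simple poles $z_k,\bar z_k$. The residues of $\chi^{0,0}$ have norm at most $\mu_k$,
because $\|\chi_{\pm1}\|\le1$ in the proof of Lemma~\ref{lem:factor}. Almost surely
$z_k/N\to-s$, and by Lemma~\ref{lem:prop}(b) both $\Phi_{[N]}$ and
$\Phi_{[N]\setminus k}$ converge to $\Phi$. Hence
\[
\mu_k^{-1}\big\|\nabla_kQ_N[X,T]-\Phi(-s)\,\nabla_kQ_N[0,0]\,\Phi(-s)^*\big\|\to0
\]
almost surely. This ratio is at most $4$, and the $\mu_k^2$ are uniformly integrable, so
the norm itself tends to $0$ in $L^2$.

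Combine this with Lemma~\ref{lem:local} and \eqref{shift}, recalling that $V$ commutes
with $D$. Take $k=\lceil sN\rceil$ and integrate over $s$ by dominated convergence. With
$U_k=U(\frac k{N+1};X,T)$ we obtain
\[
\frac1N\sum_{k=1}^N\E\big\|\nabla_kQ_N[X,T]-U_kD^k(\Xi\circ\tau^k)D^{-k}U_k^*\big\|^2\to0 .
\]
Let $\zeta_0=(\E_0-\E_{-1})\Xi$ and $\zeta_k=\zeta_0\circ\tau^k$. These are stationary,
square integrable martingale differences. By \eqref{ES} and orthogonality,
\begin{equation}\label{mart}
Z_N(X,T)=\frac1{\sqrt N}\sum_{k=1}^N\big[U_kD^k\zeta_kD^{-k}U_k^*\big]_{12}+o_{L^2}(1).
\end{equation}

Identify the traceless Hermitian matrices with $\R^3$, so that conjugation by $D$ becomes
a rotation $\mathcal R$. Take any real linear combination of the real and imaginary parts
of $Z_N$ at finitely many points. By \eqref{mart}, it equals
$N^{-1/2}\sum_kf_k^\top\mathcal R^k\zeta_k+o_{L^2}(1)$, where $f_k=f(\frac k{N+1})$ and
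$f:(0,1)\to\R^3$ is bounded and continuous. The Lindeberg condition holds by
stationarity. The sum of the conditional variances is
\[
\frac1N\sum_{k=1}^Nf_k^\top\mathcal R^k(\mathcal C\circ\tau^k)\mathcal R^{-k}f_k,\qquad
\mathcal C=\E_{-1}[\zeta_0\zeta_0^\top].
\]
Replacing $\mathcal C$ by $\E\mathcal C$ changes this sum by $o(1)$ in $L^1$. Indeed, if
$\mathcal C$ is bounded and depends on finitely many amplitudes, the change has variance
$O(1/N)$, and such functions are dense in $L^1$. The entries of
$\mathcal R^k(\E\mathcal C)\mathcal R^{-k}$ are trigonometric polynomials in $k$, so the
limit
\[
\Sigma=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\mathcal R^k\,\E[\zeta_0\zeta_0^\top]\,\mathcal R^{-k}
\]
exists. Approximating $f$ by step functions, we see that the sum of the conditional
variances tends in $L^1$ to $\int_0^1f^\top\Sigma f\di s$. Let $W$ be the Brownian motion
with covariance $\Sigma$. By Theorem~\ref{thm:mclt}, the finite-dimensional distributions
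of $Z_N$ converge to those of $Z$. The second moments converge too.
Lemma~\ref{lem:tight} gives convergence in $C(\R^2;\C)$.

Finally, let $x_0\Delta\notin\pi\Z$. Then $A$ is diagonal and
$\Phi=\ee^{-\ii\vartheta\sigma_3}$. Since $-2\vartheta(-s)=\phi(s)$,
\[
Z(X,T)=\int_0^1\ee^{\ii\phi(s)}\,V_{11}(s)^2\di W_{12}(s),\qquad|V_{11}|=1 .
\]
Moreover
$\E[W_{12}(1)^2]=\lim\frac1n\sum_{k\le n}\ee^{2\ii kx_0\Delta}\,\E[(\zeta_0)_{12}^2]=0$. So
$Z$ is circularly symmetric, and \eqref{sinccov} holds with
$\sigma^2=\E|(\zeta_0)_{12}|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:grow}}

By \eqref{one}, with $u_k=\mu_k(x-k\Delta(t-1))$,
\[
\psi^{(k)}=-\mu_k\sech(u_k)\,\ee^{\ii k\Delta x+\frac\ii2(\mu_k^2-k^2\Delta^2)(t-1)},\qquad
m^{(k)}=\mu_k(1-\tanh u_k).
\]
Put $e_k=\ee^{\ii\phi(k/N)}$. For $x_0=0$ and $(X,T)$ in a compact set,
\begin{equation}\label{lin}
|\psi^{(k)}+\mu_ke_k|+|m^{(k)}-\mu_k|\le C\mu_k\min\{1,\mu_k/(N\Delta)\}.
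\end{equation}

(i) By Theorem~\ref{thm:sup} and \eqref{lin},
$|\psi_N+\sum\mu_ke_k|\le C\sum\mu_k\min\{1,\mu_k/L\}$ once $\Delta\ge L$. Divide by $N$,
apply the strong law, and let $L\to\infty$. It remains to note that
$-\frac1N\sum\mu_ke_k\to\mD\psi_0$ locally uniformly, by the weak convergence in the proof
of Lemma~\ref{lem:prop}(a).

(ii) By Lemma~\ref{lem:var}, \eqref{lin}, independence and dominated convergence,
\[
Z_N=-N^{-1/2}\sum_{k=1}^N(\mu_k-\mD)e_k+o_{L^2}(1).
\]
Theorem~\ref{thm:mclt} gives the finite-dimensional distributions, and
Lemma~\ref{lem:tight} gives tightness.

(iii) We use the expansion proved in \cite[Sections 1.1 and 2.4]{GGJ}. There are absolute
constants $c,C>0$ with the following property. If the velocities in $S$ are at least
$\Delta$ apart and $\max_S\mu_k\le c\Delta$, then for all $(x,t)$
\begin{equation}\label{GGJ}
\bigg|\psi_S-\sum_{k\in S}\psi^{(k)}-\frac1{2\ii}\sum_{\substack{j,k\in S\\j\ne k}}
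\Big[\frac{\psi^{(k)}m^{(j)}}{z_j-\bar z_k}-\frac{m^{(k)}\psi^{(j)}}{\bar z_j-\bar z_k}\Big]\bigg|
\le\frac C{\Delta^2}\max_S\mu_k\sum_{k\in S}\mu_k^2 .
\end{equation}
Fix $\varepsilon\in(0,c)$ and let $S=\{k\in[N]:\mu_k\le\varepsilon\Delta\}$. By
Proposition~\ref{prop:add}, passing from $[N]$ to $S$ changes
$\E[\psi_N-\sum\psi^{(k)}]$ by at most
$3N\E[\mu_1\one_{\mu_1>\varepsilon\Delta}]=o(N/\Delta)$. The right side of \eqref{GGJ} has
mean at most $C\varepsilon N/\Delta$.

In the double sum, replace both denominators by $-(j-k)\Delta/2$. The error is at most
$C\Delta^{-2}\sum\mu_j\mu_k(\mu_j+\mu_k)(j-k)^{-2}$, which has mean $O(N/\Delta^2)$. Then
replace each $\psi^{(k)}$ by $-\mu_ke_k$ and each $m^{(k)}$ by $\mu_k$. By \eqref{lin}, the
error has mean $O(\Delta^{-2}\log N)$. The resulting sum has mean
\[
\frac\ii\Delta\big(\E[\mu_1\one_{\mu_1\le\varepsilon\Delta}]\big)^2
\sum_{j\ne k}\frac{e_j-e_k}{j-k}=\frac N\Delta\big(\mD^2\psi_1+o(1)\big),
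\]
because $\frac\ii N\sum_{j\ne k}\frac{e_j-e_k}{j-k}$ is a Riemann sum for $\psi_1$.
Finally, \eqref{lin} gives $\E\sum_{k\le N}\psi^{(k)}=N\mD\psi_0+O(1)$. Letting
$\varepsilon\downarrow0$ proves (iii).

(iv) By \eqref{shift}, $\E\psi_{[N]+1}(x,1)=\ee^{\ii x\Delta}\,\E\psi_N(x,1)$. The sets
$[N]$ and $[N]+1$ differ in two indices, so Proposition~\ref{prop:add} gives
\[
|\E\psi_N(x,1)|\le\frac{2\mD}{|\sin(x\Delta/2)|}.
\]
The same bound holds for $\sum_k\E\psi^{(k)}(x,1)$. Both means are thus $o(\sqrt N)$, and
Lemma~\ref{lem:var} controls the variance. \qed

\appendix
\section{Results from Probability Theory}

\begin{theorem}[McDiarmid \cite{McD}]\label{thm:mcd}
Let $F$ be a real function of $N$ independent random variables. Suppose that changing any
one of them changes $F$ by at most $a$. Then
$\mathbb P(|F-\E F|\ge u)\le2\exp(-2u^2/(Na^2))$ for all $u>0$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.1]{HH}}]\label{thm:mclt}
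For each $N$, let $d_{N,1},\dots,d_{N,N}$ be real square integrable martingale differences
with respect to a filtration $(\mathcal F_k)$. Suppose that
$\sum_k\E[d_{N,k}^2\mid\mathcal F_{k-1}]$ converges in probability to a constant $v\ge0$,
and that $\sum_k\E[d_{N,k}^2\one_{|d_{N,k}|>\varepsilon}]\to0$ for every $\varepsilon>0$.
Then $\sum_kd_{N,k}$ converges in law to $\mathcal N(0,v)$.
\end{theorem}

\end{document}
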